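\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide,hyperref}

\def\OL{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\HH{\mathcal{H}}
\def\T{\mathbf{T}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\A{\mathbb{A}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\eps{\epsilon}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}
\def\ad{\mathrm{ad}}
\def\ur{\mathrm{ur}}
\def\Rloc{R_{\mathrm{loc}}}
\def\onto{\twoheadrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
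\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\begin{document}

\title{Semistable modularity lifting, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we give a simpler proof of Calegari's non-minimal modularity lifting theorem over imaginary quadratic fields~\cite{Cal}. As in that paper, the results are conditional on a local--global compatibility conjecture for torsion classes. For elliptic curves the statement is the following.

\begin{theorem} \label{theorem:elliptic}
Assume Conjecture~\ref{conj:A}. Let $F$ be an imaginary quadratic field in which the odd prime $p$ does not ramify, and let $E/F$ be a semistable elliptic curve with good ordinary reduction above~$p$. If $E[p]$ is modular and is absolutely irreducible as a representation of $G_{F(\zeta_p)}$, then $E$ is modular.
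\end{theorem}

This follows on applying the next theorem, with $k=2$, to the Tate module of~$E$. We write $\eps$ for the cyclotomic character.

\begin{theorem} \label{theorem:main}
Assume Conjecture~\ref{conj:A}. Let $F$ and $p$ be as above, let $k\ge 2$, and let
$$\rho: G_F \rightarrow \GL_2(\Qbar_p)$$
be continuous and ramified at only finitely many primes. Suppose that:
\begin{enumerate}
\item $\det\rho=\eps^{k-1}$.
\item At each $v|p$, $\rho$ is crystalline and ordinary, with Hodge--Tate weights $0$ and $k-1$.
\item The restriction of $\rhobar$ to $G_{F(\zeta_p)}$ is absolutely irreducible.
\item $\rhobar$ is modular.
\item At each $v\nmid p$, inertia acts unipotently.
\end{enumerate}
Then $\rho$ is modular.
\end{theorem}

This is Theorem~1.2 of~\cite{Cal}, without the restriction made there on the projective image when $p=5$.

\medskip

The patching method of~\cite{CG} produces a module whose support is a union of components of a local deformation space. If $\rho$ ramifies at $v$ and $\rhobar$ does not, then the modularity of $\rhobar$ provides the unramified component at $v$, whereas $\rho$ lies on a Steinberg component. The problem is to cross from one to the other. In~\cite{Cal} this is done at all such primes at once, by patching the homology of $\PGL_2(\OL_F[1/S])$. That homology is not known to lie in two degrees. One needs a spectral sequence to see that it is non-zero, an inductive bound on its codimension in low degrees, and control of the nilpotent ideals which the induction creates. Iyengar, Khare and Manning~\cite{IKM} instead add one prime at a time after patching. In weight two and for $p>3$ they obtain, under similar conjectures, the stronger conclusion $R=\T$. For this they develop a numerical criterion in higher codimension and prove that patching is compatible with duality.

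The unconditional theorems of~\cite{ACC,AKT,CN} cross by Taylor's method of Ihara avoidance. They begin with an automorphic lift of $\rhobar$ and make a solvable base change, so they do not cover Theorem~\ref{theorem:main}, where $\rhobar$ need only come from a torsion class. The preprint~\cite{OAI} announces the modularity of all elliptic curves over imaginary quadratic fields, a statement which contains Theorem~\ref{theorem:elliptic} but not Theorem~\ref{theorem:main}.

\medskip

Our main idea is to patch the \emph{cokernel} $C$ of the degeneracy map $H_1(Y)^2\rightarrow H_1(Y_0(v))$. Ihara's Lemma is used twice. In degree one it shows, as in Ribet's level raising argument~\cite{Ribet}, that the support of $C$ contains the points of the old support where the level raising condition holds. In degree two it shows, by a dimension count, that $C$ has a square presentation over the ring of diamond operators. The support of the patched cokernel is therefore a union of components. It meets the unramified component and cannot contain it, so it contains the Steinberg component.

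Only modules are patched, and $S$-arithmetic groups occur only with one prime inverted. We need neither the level raising spectral sequence and codimension estimates of~\cite{Cal}, nor the numerical criterion and patched duality of~\cite{IKM}.

What we believe to be new is the square presentation of $C$ (Proposition~\ref{prop:new}) and its use in~\S\ref{section:induction}. Patching modules with square presentations is due to Calegari and Geraghty~\cite[\S2]{CG}, arguing with components is due to Kisin~\cite{Kisin}, and raising the level after patching is the strategy of~\cite{IKM}. Manning and Shotton~\cite{MS} argue in the opposite direction, from supports to Ihara's Lemma. Lemmas~\ref{lemma:TW}, \ref{lemma:components} and~\ref{lemma:ihara} are standard inputs to all these methods. We include proofs so that every $p$ and $k$ is covered.

\medskip

We now make hypothesis~(4) explicit. Let $N$ and $N_0$ be the products of the primes $v\nmid p$ at which $\rho$ and $\rhobar$ respectively ramify. For $v|p$, let $a_v$ be the Frobenius eigenvalue on the unramified quotient of $\rho|D_v$. In the notation fixed below, put
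$$\m=\bigl(\varpi,\quad T_v-\tr\rho(\phi_v) \ \text{ for } v\nmid pN,\quad T_v-a_v \ \text{ for } v|p\bigr).$$
As in~\cite{Cal,CG}, we call $\rhobar$ modular if it occurs in homology at the minimal level, that is, if
$$H_1(Y_0(N_0),\LL)_\m\ne0 .$$
This group is allowed to be finite. Conjecture~\ref{conj:A} applies only when $T_v$ is a unit for $v|p$, and it then forces $T_v\equiv a_v$ unless $\rhobar|D_v$ is a sum of two distinct unramified characters. In that case the congruence specifies which of the two is the quotient; this choice is implicit in~\cite{Cal}, where the ordinary deformation ring is taken to be irreducible. We call $\rho$ modular if the $\tr\rho(\phi_v)$ are, for almost all $v$, the Hecke eigenvalues of a cuspidal automorphic representation of $\GL_2/F$ of weight~$k$.

\subsection{Notation}

Let $\OL$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. We take $\rho$ to have values in $\GL_2(\OL)$. A prime $v$ of $F$ has norm $q_v$, and decomposition and inertia groups $D_v\supset I_v$. Fix a lift $\phi_v\in D_v$ of arithmetic Frobenius, with $\eps(\phi_v)=1$ if $v|p$. Put $n_v=[F_v:\Q_p]$ if $v|p$, and $n_v=0$ otherwise. Let $\lambda(b)$ be the unramified character with $\phi_v\mapsto b$. A representation of $D_v$ has \emph{shape~$b$} if it is conjugate to one of the form
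$$\begin{pmatrix}\psi_1&*\\0&\psi_2\end{pmatrix},\qquad \psi_1=\eps^{k-1}\lambda(b)^{-1},\quad \psi_2=\lambda(b).$$

Let $\HH$ be hyperbolic $3$-space, $\A^\infty$ the finite adeles of $F$, and $Z$ the centre of $\GL_2(\A^\infty)$. For an open subgroup $K=\prod K_v$ of $\GL_2(\widehat{\OL}_F)$, put
$$Y(K)=\PGL_2(F)\backslash\bigl(\HH\times\GL_2(\A^\infty)/KZ\bigr).$$
Homology is always taken in the sense of orbifolds. Let $K_0(v)$ be the Iwahori subgroup, and let $K_1(v)\subset K_0(v)$ consist of the matrices whose diagonal entries agree modulo~$v$. For coprime squarefree ideals $R$ and $Q$ prime to $p$, the space $Y_1(Q;R)$ has level $K_0(v)$ at $v|R$, level $K_1(v)$ at $v|Q$, and maximal level elsewhere. Put $Y_0(R)=Y_1(1;R)$. Let $\Delta$ be the largest quotient of $(\OL_F/Q)^\times$ of $p$-power order, and let $Y_\Delta(Q;R)\rightarrow Y_0(RQ)$ be the intermediate cover with group~$\Delta$.

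\subsection{Local Systems}

Let $V$ be the tensor product of the modules $\mathrm{Sym}^{k-2}\OL^2$ attached to the two $p$-adic embeddings of $F$. The group $K$ acts on $V$ through its component at $p$. We extend the action to $KZ$ by the character $z\mapsto(N_{F/\Q}(z_p)|z|)^{k-2}$ of $Z$, which is trivial on $F^\times$. This defines a local system $\LL$ on $Y=Y(K)$.

Suppose that $v\nmid p$ and that $K_v$ is maximal, and let $Y'$ be obtained by shrinking $K_v$ to $K_0(v)$. There are two maps $\pi_1,\pi_2:Y'\rightarrow Y$, namely the projection and the translation by $\eta=\diag(1,\varpi_v)$, where $\varpi_v$ is a uniformizer at~$v$. Transfer and pushforward give
$$H_*(Y,\LL)^2\xrightarrow{\ i=\pi_1^*+\pi_2^*\ }H_*(Y',\LL)\xrightarrow{\ \pi=(\pi_{1*},\pi_{2*})\ }H_*(Y,\LL)^2 .$$

The space $Y[1/v]$ is defined like $Y$, with the Bruhat--Tits tree $\mathcal{B}$ in place of the factor $\PGL_2(F_v)/\PGL_2(\OL_{F,v})$. Following~\cite{Cal}, we tensor coefficient systems on it with $1\oplus(-1)^{v(\det)}$. This amounts to replacing $\mathcal{B}$ by $\mathcal{B}\times\{\pm1\}$, on which $\PGL_2(F_v)$ has two orbits of vertices and one of edges, with maximal compact and Iwahori stabilizers respectively. The resulting double cover of $Y[1/v]$ is thus the double mapping cylinder of $\pi_1$ and $\pi_2$, and Mayer--Vietoris gives an exact sequence
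\begin{equation} \label{eq:MV}
H_2(Y[1/v],\LL)\longrightarrow H_1(Y',\LL)\xrightarrow{\ \pi\ }H_1(Y,\LL)^2 .
\end{equation}

\subsection{Hecke Operators} \label{section:hecke}

We have the usual operators $T_v$ when $K_v$ is maximal (including for $v|p$), and $U_v$ and the diamond operators otherwise. The maps above commute with the operators away from~$v$. At $v$, the element $\varpi_v\in Z$ acts as $q_v^{k-2}$, and the usual double coset identities read
\begin{equation} \label{eq:matrix}
\pi\circ i=\begin{pmatrix}q_v+1&T_v\\ q_v^{2-k}T_v&q_v+1\end{pmatrix},\qquad
U_v\circ i=i\circ\begin{pmatrix}T_v&q_v^{k-1}\\-1&0\end{pmatrix}.
\end{equation}

A finite Hecke module is \emph{Eisenstein} if each of its systems of eigenvalues has the form $T_v=\chi_1(\phi_v)+\chi_2(\phi_v)$ for almost all $v$, with $\chi_1,\chi_2$ characters of $G_F$. As $\rhobar$ is absolutely irreducible, such a module vanishes at~$\m$. In particular $H_0(Y,\LL)_\m=0$. In characteristic zero we use Harder's theorem~\cite[\S3]{Harder} in the following form. After identifying $\Qbar_p$ with $\C$, the group $H_j(Y,\LL)_\m\otimes_\OL\C$ vanishes for $j\neq1,2$, and for both $j=1$ and $j=2$ it is the Hecke module $\bigoplus(\Pi^\infty)^K$. Here $\Pi$ runs over the cuspidal representations of weight $k$ and the given central character which belong to~$\m$.

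\section{Galois Representations}

We record the part of the conjecture of~\cite[\S2]{Cal} that we use.

\begin{conjecture} \label{conj:A}
Let $S$ be $1$ or a prime not dividing $pRQ$. Let $\T$ be the Hecke algebra of $\bigoplus_n H_*(Y_1(Q;R)[1/S],\LL/\varpi^n)$. Let $\n$ be a maximal ideal of $\T$ attached to an absolutely irreducible residual representation, with $T_v\notin\n$ for $v|p$. Then there is a continuous $r:G_F\rightarrow\GL_2(\T_\n)$ such that:
\begin{enumerate}
\item For $v\nmid pRQS$, $r$ is unramified at $v$, with $\tr r(\phi_v)=T_v$ and $\det r(\phi_v)=q_v^{k-1}$.
\item For $v|p$, $r|D_v$ has shape $b_v$, where $b_v$ is the unit root of $X^2-T_vX+q_v^{k-1}$.
\item For $v|R$, $r(I_v)$ is unipotent.
\item For $v|S$, $r(I_v)$ is unipotent and $q_v(\tr r(\phi_v))^2=(q_v+1)^2\det r(\phi_v)$.
\item For $v|Q$ with $q_v\equiv1$ and $U_v\not\equiv\pm1 \bmod \n$, $r|D_v$ is a sum of two characters. One of them is congruent to $\lambda(U_v)$ and is given on $I_v$, through class field theory, by the diamond operators.
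\item If $k=2$, then $r$ is finite flat at each $v|p$.
\end{enumerate}
\end{conjecture}

In~\cite{Cal}, $S$ is arbitrary and (4) prescribes the characteristic polynomial of $r(\phi_v)$. We have kept only the fact that its roots have ratio $q_v$, which does not depend on normalizations.

\subsection{Assumptions} \label{section:assumptions}

From now on $\rho$ is as in Theorem~\ref{theorem:main}. We first arrange that the isotropy groups of $Y_0(N_0)$ have order prime to~$p$. An element of order $p$ in $\PGL_2(F)$ forces $\zeta_p+\zeta_p^{-1}\in F$, so there is nothing to do unless $p=3$. In that case $\rhobar\not\simeq\rhobar\otimes\eps$ by hypothesis~(3), so there is a prime $w\nmid pN$ with $q_w\equiv-1\bmod 3$ and $\tr\rhobar(\phi_w)\ne0$. The group $K_0(w)$ has pro-order prime to~$3$. By~\eqref{eq:matrix}, the map $\pi\circ i$ at $w$ is invertible at $\m$, so $H_1(Y_0(wN_0),\LL)_\m\neq0$. We replace $N_0$ and $N$ by $wN_0$ and~$wN$.

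Let $v\nmid p$, and let $r$ be a lift of $\rhobar|D_v$ to a complete local domain, with determinant $\eps^{k-1}$ and with $r(I_v)$ unipotent and non-trivial. Over the fraction field, $I_v$ fixes a unique line, which is therefore $D_v$-stable. Since $I_v$ acts through $\Z_p(1)$, the eigenvalue of $\phi_v$ on this line is $q_v$ times its eigenvalue on the quotient. Hence, over the fraction field,
\begin{equation} \label{eq:shape}
r \text{ has shape } b \text{ for some } b \text{ with } b^2=q_v^{k-2}.
\end{equation}
For $v|N$ other than $w$, let $a_v$ be the shape of $\rho|D_v$. Let $a_w$ be either square root of~$q_w^{k-2}$.

\subsection{Deformation Rings} \label{section:rings}

All lifts have determinant $\eps^{k-1}$. Let $\Sigma$ be the set of primes dividing $pN$. For $v\in\Sigma$, let $r_v$ be the universal lift of $\rhobar|D_v$, over the ring $R_v^\square$, and define $R_v$ as follows.
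\begin{itemize}
\item If $v|N$, it is the quotient of $R_v^\square$ on which $\tr r_v(\sigma)=2$ for all $\sigma\in I_v$.
\item If $v|p$ and $k=2$, it is the finite flat quotient of $R_v^\square$. By Fontaine--Laffaille theory this is a power series ring over $\OL$ in $3+n_v$ variables~\cite[\S2.4.1]{CHT}.
\item If $v|p$ and $k>2$, let $\psi_1,\psi_2$ be the characters of the shape $a_v+t_v$, where $t_v$ is a variable. Then $R_v$ is the quotient of $R_v^\square\llbracket t_v\rrbracket$ on which, for all $\sigma,\sigma'\in D_v$,
\begin{equation} \label{eq:ord}
\tr r_v(\sigma)=\psi_1(\sigma)+\psi_2(\sigma),\qquad (r_v(\sigma)-\psi_1(\sigma))(r_v(\sigma')-\psi_2(\sigma'))=0 .
\end{equation}
\end{itemize}
Put $\Rloc=\widehat{\bigotimes}_{v\in\Sigma}R_v$. For $Q$ prime to $pN$, let $R_Q$ classify deformations of $\rhobar$ unramified outside $pNQ$, together with values of the $t_v$, which satisfy these conditions. We write $R_\emptyset$ when $Q=1$; the representation $\rho$, with $t_v=0$, gives a map $R_\emptyset\rightarrow\OL$. Adding a framing at each $v\in\Sigma$ gives an $\Rloc$-algebra $R_Q\llbracket z\rrbracket$, where $z$ stands for $4|\Sigma|-1$ variables. We choose them so that, for all $Q$, setting $z=0$ induces the same framings over~$R_\emptyset$.

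Let $Y$ be $Y_0(R)$ with $R|NQ$, or $Y_\Delta(Q;R)$ with $R|N$, or one of these with a prime $v|NQ$ of maximal level inverted. We localize at $\m$ using the $T_v$ with $v\nmid NQ$; by part~(1) of the conjecture, omitting $T_v$ at primes $v|Q$ of maximal level has no effect. Apply the conjecture to every $\n$ above $\m$, noting that the homology of $Y_\Delta$ is a summand of that of $Y_1$. This makes $H_*(Y,\LL)_\m$ an $R_Q$-module.

The ring $R_Q$ is topologically generated by the traces of Frobenius at $v\nmid pNQ$ and the $t_v$, by~\cite{Carayol} and Chebotarev. These act as $T_v$ and $b_v-a_v$. Hence \emph{every Hecke equivariant map between these modules is $R_Q$-linear}. Writing $\tr(\phi_v)$ for the universal trace, in $R_Q$ or in $\Rloc$, we set
$$\delta_v=\tr(\phi_v)^2-q_v^{k-2}(q_v+1)^2\quad(v|NQ),\qquad \theta_v=\tr(\phi_v)-a_v(q_v+1)\quad(v|N).$$

\subsection{Taylor--Wiles Primes} \label{section:TW}

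The following is the usual argument~\cite[Theorem~2.49]{DDT}.

\begin{lemma} \label{lemma:TW}
There is an integer $s$ such that, for each $n\ge1$, there is a product $Q_n$ of $s$ distinct primes $u\notin\Sigma$ with the following properties. Each $q_u$ is $1 \bmod p^n$, each $\rhobar(\phi_u)$ has distinct eigenvalues, and the $\Rloc$-algebra $R_{Q_n}\llbracket z\rrbracket$ is a quotient of
$$R_\infty=\Rloc\llbracket y_1,\ldots,y_g\rrbracket,\qquad g=s+|\Sigma|-4 .$$
\end{lemma}

\begin{proof}
Put $W=\ad^0\rhobar(1)$, so that $W^{G_F}=0$. Let $L/F$ be cut out by $\ad\,\rhobar$, with group $G$, and put $L_n=L(\zeta_{p^n})$. We claim that $H^1(L_n/F,W)=0$. If $\zeta_p\notin L$, a central element of $\Gal(L_n/F)$ acts on $W$ by a non-trivial scalar, and the claim follows. Otherwise $G$ has a cyclic quotient of order $[F(\zeta_p):F]=p-1$. By Dickson's classification, $p=3$ and $G$ is either of order prime to $3$ or $\PGL_2(\F_{3^a})$. Inflation--restriction gives $H^1(L_n/F,W)=H^1(G,W)$, which vanishes because $H^1(\SL_2(\F_{3^a}),\ad^0)=0$~\cite[Lemma~2.48]{DDT}.

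So a cocycle $c$ with non-zero class in $H^1(G_{F,\Sigma},W)$ has $c(\tau)\neq0$ for some $\tau\in G_{L_n}$. The group $\rhobar(G_{F(\zeta_{p^n})})$ is absolutely irreducible, because $F(\zeta_{p^n})/F(\zeta_p)$ is cyclic of odd degree. It has an absolutely irreducible subgroup of order prime to $p$: either itself, or the preimage of a Klein four-group in its projective image. Its semisimple elements therefore span $M_2(\F)$. Choose $\sigma\in G_{F(\zeta_{p^n})}$ with $\rhobar(\sigma)$ semisimple and $\tr(\rhobar(\sigma)c(\tau))\ne0$. Then $\rhobar(\sigma)$ is not scalar. The functional $\tr(\rhobar(\sigma)\,\cdot\,)$ kills $(\sigma-1)W$, but does not kill both $c(\sigma)$ and $c(\tau\sigma)=c(\tau)+c(\sigma)$. By Chebotarev, the class of $c$ is locally non-zero at infinitely many primes $u$ of the required kind, and such primes exist in any case.

With $s=\dim H^1(G_{F,\Sigma},W)$, we can thus choose $Q_n$ so that this group injects into $\bigoplus_{u|Q_n}H^1(D_u,W)$. By the Greenberg--Wiles formula, the classes in $H^1(G_{F,\Sigma\cup Q_n},\ad^0\rhobar)$ which are trivial at $\Sigma$ then form a space of dimension $h=s-3-\sum_{v\in\Sigma}h^0(D_v,\ad^0\rhobar)$. Here each $u$ contributes $1$ and the complex place contributes~$-3$. The framed ring is generated over the local one by $h+\sum_{v\in\Sigma}h^0(D_v,\ad\,\rhobar)-1=g$ elements~\cite[Lemma~3.2.2]{Kisin}, \cite[\S3.23]{Gee}.
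\end{proof}

For $Q=Q_n$, choose an eigenvalue $\alpha_u$ of each $\rhobar(\phi_u)$, and let $\m_Q$ be the maximal ideal above $\m$ at which $U_u\equiv\alpha_u$ for all $u|Q$. On $D_u$ the universal deformation is a sum of two characters~\cite[Lemma~2.44]{DDT}. Restricting the one which lifts $\lambda(\alpha_u)$ to inertia gives a map $\OL[\Delta]\rightarrow R_Q$, under which the augmentation ideal dies in $R_\emptyset$. By part~(5) of the conjecture, this map induces the diamond action on $H_1(Y_\Delta(Q;R),\LL)_{\m_Q}$.

\section{The components of the deformation space}

A \emph{type} $\tau$ assigns to each $v|N$ an element $\tau_v\in\{\ur,a_v,-a_v\}$. Let $X_\tau\subset\Spec R_\infty$ be the set of points over whose residue field $r_v$ is unramified when $\tau_v=\ur$, and has shape $\tau_v$ otherwise. By~\eqref{eq:shape}, these sets cover $\Spec R_\infty$. Put
$$d=1+g+\sum_{v\in\Sigma}(3+n_v)=s+4|\Sigma|-1 .$$
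We study $X_\tau$ by adjoining the stable lines, as in~\cite{Kisin,Geraghty}.

\begin{lemma} \label{lemma:components}
Each non-empty $X_\tau$ is closed and irreducible, of dimension at most~$d$. For $v|N_0$, its type is that of $\rho$: we have $\tau_w=\ur$, and $\tau_v=a_v$ if $v\neq w$.
\end{lemma}

\begin{proof}
If $v|p$ and $k>2$, then $r_v$ has shape $a_v+t_v$ at every point. Indeed, by~\eqref{eq:ord}, $D_v$ acts by $\psi_1$ on the span of the images of the $r_v(\sigma)-\psi_2(\sigma)$, and by $\psi_2$ on the quotient. If this span is not a line, then $r_v$ is scalar, and the trace shows that $\psi_1=\psi_2$.

For each $v$ at which a shape is now prescribed, adjoin a line on which $D_v$ acts by~$\psi_1$. Impose unramifiedness where $\tau_v=\ur$. This defines a projective $R_\infty$-scheme $\widetilde X$ with image $X_\tau$, which is therefore closed. If $X_\tau$ is non-empty it contains the closed point, and this determines $\tau_v$ for $v|N_0$. For $v\ne w$ the representation $\rhobar|D_v$ is ramified and has only one shape, while shape $\pm a_w$ would force $\tr\rhobar(\phi_w)=0$.

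The closed fibre of $\widetilde X$ is the product of the projective spaces $\PP(\Hom_{D_v}(\overline{\psi}_1,\rhobar))$. So $\widetilde X$ is connected, and it suffices to show that its completed local rings at closed points are domains of dimension~$d$. Such a ring is a completed tensor product of $\OL\llbracket y_1,\ldots,y_g\rrbracket$ and one factor for each $v\in\Sigma$. The unramified and finite flat factors are smooth of relative dimension $3+n_v$. Each remaining factor classifies a lift of the line (one free parameter), a point of $\Lambda$, and a lift of a cocycle in $Z^1(D_v,\chi)$. Here $\chi=\psi_1/\psi_2$, and $\Lambda=\OL$ if $v|N$, while $\Lambda=\OL\llbracket t_v\rrbracket$ if $v|p$.

Continuous cochains of $D_v$ form a perfect complex compatible with base change~\cite[Chapters~3--5]{Nekovar}. Delete the term of degree zero and take a minimal model. By the local Euler characteristic formula, we obtain a map
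$$\ell:\Lambda^{1+n_v+h}\rightarrow\Lambda^h,\qquad h=\dim H^2(D_v,\overline\chi)\le1,$$
whose kernel and cokernel over any Artinian $\Lambda$-algebra are $Z^1$ and~$H^2$. If $h=1$, local duality shows that the image of $\ell$ is the ideal $J$ generated by the values of $\chi\eps^{-1}-1$. For $v|N$ we have $\chi=\eps$, so $J=0$. Thus the factor is smooth of relative dimension $3+n_v$ unless $v|p$ and $h=1$. In that case $\chi\eps^{-1}=\eps^{k-2}\lambda(a_v+t_v)^{-2}$ with $k>2$. So $J=(t,p^e)$ for some $e\ge1$, where $t=(a_v+t_v)^2-1$ is a coordinate on~$\Lambda$. After a change of basis, the equation $\ell=0$ becomes $tx_1+p^ex_2=0$, and the relative dimension is again $3+n_v$.

Our ring is therefore a completed local ring of a product over $\OL$ of affine spaces and hypersurfaces $tx_1+p^ex_2=0$. This product is flat of relative dimension $d-1$, with smooth generic fibre and reduced special fibre. Hence it is normal, and by excellence its completed local rings are domains.
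\end{proof}

\section{Level Raising}

\subsection{Ihara's Lemma}

The deduction of Ihara's Lemma from the congruence subgroup property is classical; for Bianchi groups see~\cite{Klosin} and~\cite[Chapter~4]{CV}.

\begin{lemma} \label{lemma:ihara}
Let $Y=Y(K)$ cover $Y_0(N_0)$, and let $v\nmid p$ be a prime at which $K_v$ is maximal. Then
\begin{enumerate}
\item $\pi:H_1(Y',\LL)_\m\rightarrow H_1(Y,\LL)^2_\m$ is surjective;
\item $i:H_2(Y,\LL/\varpi)^2_\m\rightarrow H_2(Y',\LL/\varpi)_\m$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be $\LL/\varpi$ or its dual. We show that the kernel of
\begin{equation} \label{eq:ihara}
\pi_1^*+\pi_2^*:H^1(Y,W)^2\rightarrow H^1(Y',W)
\end{equation}
is Eisenstein. For the dual of $\LL/\varpi$ this gives~(1), by Nakayama's lemma and the vanishing of $H_0$ at~$\m$. For $\LL/\varpi$ it gives~(2). Indeed, Poincar\'e duality identifies $H_2$ with $H^1_c$ and transfer with pullback, and the kernel of $H^1_c\rightarrow H^1$ comes from $H^0$ of the cusps, which is Eisenstein.

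Let $K'\subset K$ be open, normal, and trivial modulo~$p$. Then
$$\widetilde Y(K')=\GL_2(F)\backslash\bigl(\HH\times\GL_2(\A^\infty)/K'\bigr)$$
is a finite Galois cover of $Y$ on which $W$ is constant. Call $f\in H^1(Y,W)$ a \emph{congruence class} if it dies on such a cover. As $H^1(Y,W)$ is finite, a single $K'$ kills all congruence classes. By inflation--restriction they form the group $H^1(KZ/K'F^\times,H^0(\widetilde Y(K'),W))$. This is Eisenstein, because the determinant identifies the set of components of $\widetilde Y(K')$ with a quotient of a ray class group.

It remains to show that if $(f,f')$ lies in the kernel of~\eqref{eq:ihara}, then $f$ is a congruence class; the relation $\pi_2^*f'=-\pi_1^*f$ then shows that $f'$ is one too. Take $K'$ with $K'_v=K_v$. Each component of $\widetilde Y(K')$ is $\Gamma\backslash\HH$, where $\Gamma=\GL_2(F)\cap xK'x^{-1}$ for some $x\in\GL_2(\A^\infty)$ with $x_v=1$. Define $\Gamma'$ in the same way from $x\eta$. Both groups lie in $\SL_2(F)$, since no non-trivial unit of $\OL_F$ is $1\bmod p$. The classes $f$ and $-f'$ give homomorphisms from $\Gamma$ and $\Gamma'$ to $W$ which agree on $\Gamma\cap\Gamma'$.

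Let $\Gamma[1/v]\subset\SL_2(F)$ be defined by the same conditions as $\Gamma$ away from~$v$. It is dense in $\SL_2(F_v)$ by strong approximation, so it equals $\Gamma*_{\Gamma\cap\Gamma'}\Gamma'$~\cite[II.1.4]{Trees}. Hence $f|\Gamma$ extends to $\Gamma[1/v]$. By Serre's theorem~\cite{CSP}, the congruence kernel of $\SL_2(\OL_F[1/v])$ has order dividing $|\OL_F^\times|$, which is prime to~$p$. So on each component, $f$ vanishes on a congruence subgroup, as required.
\end{proof}

\subsection{The new quotient}

\begin{lemma} \label{lemma:old}
Let $Y$ be $Y_0(R)$ or $Y_\Delta(Q;R)$ as in~\S\ref{section:rings}, and let $v|NQ$ be a prime of maximal level. Then $\delta_v^2$ kills the kernel and the cokernel of $i:H_1(Y,\LL)^2_\m\rightarrow H_1(Y',\LL)_\m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:matrix} and part~(1) of the conjecture, the matrix $\pi\circ i$ has determinant $-q_v^{2-k}\delta_v$. So $\delta_v$ kills $\ker i$ and $\coker(\pi\circ i)$. By~\eqref{eq:MV} and part~(4) of the conjecture, $\delta_v$ kills $\ker\pi$. Finally, the sequence $\ker\pi\rightarrow\coker i\rightarrow\coker(\pi\circ i)$ is exact.
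\end{proof}

Write $N=N_0v_1\cdots v_m$ and $N_j=N_0v_1\cdots v_j$. For $Q=Q_n$, define
$$M_j(Q)=H_1(Y_\Delta(Q;N_j),\LL)_{\m_Q},\qquad C_j(Q)=\coker\bigl(i:M_{j-1}(Q)^2\rightarrow M_j(Q)\bigr),$$
the first for $0\le j\le m$ and the second for $1\le j\le m$. A module over a local ring is \emph{balanced} if it is the cokernel of a square matrix. By taking a minimal presentation, one sees that a finitely generated module $M$ is balanced if $\dim\Tor_1(M,\F)\le\dim\Tor_0(M,\F)$; compare~\cite[\S2.1]{CG}.

\begin{prop} \label{prop:new}
The following hold, where $v=v_j$ and all maps are $R_Q$-linear.
\begin{enumerate}
\item $M_j(Q)\otimes_{\OL[\Delta]}\OL\simeq H_1(Y_0(N_j),\LL)_\m$.
\item $C_j(Q)$ is killed by $\delta_v^2$, and surjects onto $M_{j-1}(Q)/\theta_vM_{j-1}(Q)$.
\item $M_j(Q)$ and $C_j(Q)$ are balanced over $\OL[\Delta]$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop $Q$ from the notation. The spectral sequence of the covering,
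$$\Tor_a^{\OL[\Delta]}\bigl(H_b(Y_\Delta(Q;N_j),\LL),A\bigr)\Rightarrow H_{a+b}(Y_0(N_jQ),\LL\otimes A)\qquad(A=\OL\text{ or }\F),$$
is compatible with the Hecke operators and with~$i$. Its row $b=0$ vanishes at~$\m_Q$. Hence
\begin{equation} \label{eq:edge}
M_j\otimes_{\OL[\Delta]}A=H_1(Y_0(N_jQ),\LL\otimes A)_{\m_Q},\qquad H_2(Y_0(N_jQ),\LL/\varpi)_{\m_Q}\onto\Tor_1(M_j,\F).
\end{equation}

(1) For $u|Q$, the element $\delta_u\equiv(\alpha_u-\alpha_u^{-1})^2$ is a unit. So, by Lemma~\ref{lemma:old}, adding $u$ to the level replaces $H_1$ by two copies of itself. By~\eqref{eq:matrix}, $U_u$ acts on these by a companion matrix of $X^2-\tr(\phi_u)X+q_u^{k-1}$. The roots are distinct modulo $\m$, so the summand on which $U_u\equiv\alpha_u$ is a single copy. Do this for each $u$ in turn, and apply~\eqref{eq:edge}.

(2) The first claim is Lemma~\ref{lemma:old}. The map $\pi_{1*}-a_v\pi_{2*}:M_j\rightarrow M_{j-1}$ is surjective by Lemma~\ref{lemma:ihara}(1). By~\eqref{eq:matrix} and the identity $a_v^2=q_v^{k-2}$, its composite with $i$ is $(-a_v^{-1}\theta_v,\ \theta_v)$. This gives the second claim.

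(3) The homology of $Y_0(N_jQ)$ at $\m_Q$ lies in degrees $1$ and $2$, since this is an open $3$-orbifold with isotropy prime to~$p$. Its Euler characteristic is zero by Harder's theorem. So $H_1$ and $H_2$ with coefficients in $\LL/\varpi$ have the same dimension~$h_j$. By~\eqref{eq:edge},
$$\dim\Tor_1(M_j,\F)\le h_j=\dim\Tor_0(M_j,\F),$$
and $M_j$ is balanced.

Let $B=i(M_{j-1}^2)$, so that $\dim\Tor_0(B,\F)\le2h_{j-1}$. Let $c$ be the dimension of the cokernel of $\Tor_1(B,\F)\rightarrow\Tor_1(M_j,\F)$. By~\eqref{eq:edge}, this cokernel is a quotient of the cokernel of
$$i:H_2(Y_0(N_{j-1}Q),\LL/\varpi)^2_{\m_Q}\rightarrow H_2(Y_0(N_jQ),\LL/\varpi)_{\m_Q}.$$
This map is injective by Lemma~\ref{lemma:ihara}(2), so $c\le h_j-2h_{j-1}$. The long exact sequence attached to $0\rightarrow B\rightarrow M_j\rightarrow C_j\rightarrow0$ now gives
$$\dim\Tor_1(C_j,\F)-\dim\Tor_0(C_j,\F)=c+\dim\Tor_0(B,\F)-h_j\le0 .$$
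Thus $C_j$ is balanced.
\end{proof}

\section{The argument} \label{section:argument}

\subsection{Patched Modules} \label{section:patched}

Let $S_\infty=\OL\llbracket\Z_p^s\rrbracket\llbracket z\rrbracket$. This is a regular local ring of dimension $d+1$; let $\fb$ be its maximal ideal and $\fa$ its augmentation ideal. For each $n$, choose surjections $\Z_p^s\rightarrow\Delta$ and $R_\infty\rightarrow R_{Q_n}\llbracket z\rrbracket$, and lift the resulting map $S_\infty\rightarrow R_{Q_n}\llbracket z\rrbracket$ to $\iota_n:S_\infty\rightarrow R_\infty$. Setting $z=0$ gives a surjection $f_n:R_\infty\rightarrow R_\emptyset$ which kills $\iota_n(\fa)$, and whose restriction to $\Rloc$ does not depend on~$n$.

Consider the modules $M_j(Q_n)\llbracket z\rrbracket$ and $C_j(Q_n)\llbracket z\rrbracket$, together with their $R_\infty$-actions, the quotient maps between them, and the maps and square presentations of Proposition~\ref{prop:new}. By part~(1) of that proposition, the presentations may be taken of size bounded independently of~$n$. For fixed $l$ and all $n\ge l$, these data modulo $\fb^l$ therefore fall into finitely many isomorphism classes. Pass to a subsequence along which $\iota_n$ and $f_n$ converge, to $\iota$ and $f$ say, and along which the class modulo each $\fb^l$ is eventually constant. Taking inverse limits, as in~\cite[\S2.2]{CG}, we obtain $R_\infty$-modules $M_j$ and $C_j$ such that:
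\begin{enumerate}
\item[(a)] $M_j$ and $C_j$ are balanced over $S_\infty$, which acts through~$\iota$.
\item[(b)] If $v|N/N_j$, then $r_v$ is unramified at every point of $\Supp M_j$.
\item[(c)] For $v=v_j$, we have $\delta_v^2C_j=0$ and surjections $M_j\onto C_j\onto M_{j-1}/\theta_vM_{j-1}$.
\item[(d)] $M_j/\fa M_j\simeq H_1(Y_0(N_j),\LL)_\m$, where $R_\infty$ acts on the right side through the surjection~$f$. Moreover $f(\iota(\fa))=0$.
\end{enumerate}
Property~(b) holds because, by part~(1) of the conjecture, the entries of $r_v(\sigma)-1$ for $\sigma\in I_v$ kill every $M_j(Q_n)\llbracket z\rrbracket$.

\begin{lemma} \label{lemma:pure}
The supports of $M_j$ and $C_j$ are unions of sets $X_\tau$ with $\tau_v=\ur$ for all $v|N/N_j$.
\end{lemma}

\begin{proof}
Let $M\ne0$ be one of these modules. It has the same dimension over $S_\infty$ as over $R_\infty$, and this is at most $d$ by Lemma~\ref{lemma:components}. So $M$ is a torsion $S_\infty$-module, and the square matrix presenting it is injective. Hence $M$ has depth at least $d$ over $S_\infty$, and so also over $R_\infty$. Every irreducible component of $\Supp M$ therefore has dimension at least~$d$. By~(b) it is contained in some $X_\tau$ of the stated kind, and by Lemma~\ref{lemma:components} it equals that~$X_\tau$.
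\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}} \label{section:induction}

Let $X_j$ be the set $X_\tau$ whose type is that of $\rho$ at the primes dividing $N_j$, and is $\ur$ at the remaining primes. Let $x$ be the point $R_\infty\xrightarrow{f}R_\emptyset\rightarrow\OL$ given by~$\rho$. Let $x_j$ be obtained from $x$ by replacing $r_v$, for each $v|N/N_j$, with the unramified representation having the same value at~$\phi_v$. This is still a lift of $\rhobar|D_v$, since $\rhobar$ is unramified at these primes. Thus $x_j\in X_j$ and $x_m=x$. We show by induction that
$$X_j\subset\Supp M_j .$$

Since $\rhobar$ is modular, $M_0\ne0$ by~(d). By Lemmas~\ref{lemma:pure} and~\ref{lemma:components}, its support can only be~$X_0$.

Now let $j\ge1$ and $v=v_j$. The point $x_{j-1}$ lies in $\Supp M_{j-1}$ by induction, and $\theta_v$ vanishes there because $\tr\rho(\phi_v)=a_v(q_v+1)$. By~(c), it lies in $\Supp C_j$. Lemma~\ref{lemma:pure} gives a type $\tau$, equal to $\ur$ at $v_{j+1},\ldots,v_m$, such that
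$$x_{j-1}\in X_\tau\subset\Supp C_j\subset\Supp M_j .$$
At the primes dividing $N_{j-1}$, the point $x_{j-1}$ agrees with $\rho$, so $\tau$ is the type of $\rho$ there. At $v$, the trace of $\phi_v$ at $x_{j-1}$ excludes $\tau_v=-a_v$. Suppose that $\tau_v=\ur$. Put $r_v(\phi_v)$ in triangular form at $x_{j-1}$, and multiply it by $\diag(c,c^{-1})$ with $c\in1+\varpi\OL$. This gives points of $X_\tau$ at which $\tr(\phi_v)=a_v(q_vc+c^{-1})$. For all but finitely many $c$ we get $\delta_v\ne0$, which contradicts $\delta_v^2C_j=0$. Hence $\tau_v=a_v$ and $X_\tau=X_j$, completing the induction.

In particular $x\in\Supp M_m$. As $x$ kills $\iota(\fa)$, it lies in the support of $M_m/\fa M_m$, and (d) gives
$$H_1(Y_0(N),\LL)_\m\otimes_{R_\emptyset,\rho}\Qbar_p\ne0 .$$
On this space $T_v$ acts by $\tr\rho(\phi_v)$ for all $v\nmid pN$. By Harder's theorem these are the eigenvalues of a cuspidal representation of weight $k$, so $\rho$ is modular. \qed

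\section{A note on nilpotent ideals}

Conjecture~\ref{conj:A} provides a representation over $\T_\n$ itself, and our induction creates no nilpotent ideals. The construction of~\cite{Scholze} does involve such an ideal, and~\cite{Cal} allows for this too. Since~\S\ref{section:induction} concerns only supports, so can we.

\begin{prop}
Theorem~\ref{theorem:main} remains true if Conjecture~\ref{conj:A} is assumed only over quotients $\T_\n/I$, where $I^c=0$ for some $c$ independent of~$Q$.
\end{prop}

\begin{proof}
Fix $Q$, and let $A$ be the closed subalgebra generated by the $T_v$, $v\nmid NQ$, in the product of the rings $\T_\n$ of~\S\ref{section:rings}. That section now gives a map $R_Q\rightarrow A/I_A$, where $I_A=A\cap\prod I$. Fix a power series ring $P$ over $\OL$ surjecting onto $R_\infty$. Lift $\delta_v$, $\theta_v$ and $\iota_n$ to $P$, and lift the map $P\rightarrow(A/I_A)\llbracket z\rrbracket$ to $A\llbracket z\rrbracket$. Then $P$ acts on all the framed modules, compatibly with the maps between them.

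Each identity of operators that we drew from the conjecture now holds modulo $I$, so the difference of its two sides has vanishing $c$-th power. In particular $\delta_v^c$ kills $\ker\pi$, $\ker i$ and $\coker(\pi\circ i)$. Thus Lemma~\ref{lemma:old} and Proposition~\ref{prop:new} hold with $\delta_v^{2c}$ in place of $\delta_v^2$, and with $T_v-a_v(q_v+1)$ in place of~$\theta_v$.

Patch as in~\S\ref{section:patched} with $P$ in place of $R_\infty$, including the operator $T_{v_j}$ on $M_{j-1}$ among the data. The relations of exponent $c$ persist in the limit. For each patched module, let $B$ be the commutative algebra of endomorphisms generated by $P$, $S_\infty$, and this operator where it is defined. Then $B$ is finite over $S_\infty$. Its reduced quotient is a quotient of $R_\infty$, in which $S_\infty$ acts through $\iota$ and $T_{v_j}=\tr(\phi_{v_j})$. So the supports are again closed subsets of $\Spec R_\infty$, and (b), (c) and (d) have the same consequences for them. Lemma~\ref{lemma:pure} holds with depth computed over $B$, and~\S\ref{section:induction} applies unchanged.
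\end{proof}

\end{document}
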